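\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\dO{{\partial\Omega}}
\newcommand\Db{\Delta_{\partial\Omega}}
\newcommand\spec{\operatorname{spec}}
\newcommand\dom{\operatorname{dom}}
\newcommand\Div{\operatorname{div}}
\newcommand\ang[1]{\langle #1\rangle}
\newcommand\tth{\tilde t_h}
\newcommand\umin{u_{\min}}

\begin{document}

\title[Boundary values of Neumann eigenfunctions]{A short proof of the two-sided bounds for boundary values of Neumann eigenfunctions and of tight eigenvalue inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnett, Hassell and Tacy showed that on a smooth bounded domain in $\RR^n$ the boundary values of Neumann eigenfunctions, measured with a suitable spectral weight, are bounded above and below independently of the eigenvalue. They also proved quasi-orthogonality in a spectral window and a tight inclusion bound for Neumann eigenvalues.

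We give a short proof of all three results. The main step is to freeze the tangential Laplacian at the boundary and test each boundary mode against a decaying exponential. Combined with the Rellich identity, this gives a two-sided estimate valid on the whole domain of the Neumann Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^n$ be a smooth bounded domain, let $\Delta=-\sum_i\partial_i^2$, and let $d_n$ be the inward normal derivative at $\dO$. The Neumann Laplacian $\Delta^N$ has domain
\[
\dom\Delta^N=\{u\in H^2(\Omega): d_nu=0\}.
\]
We denote its spectrum by $\spec^N$, and fix an orthonormal basis of real eigenfunctions $u_j$ with eigenvalues $E_j$. Norms and inner products without a subscript are those of $L^2(\Omega)$, and the subscript $\partial$ refers to $L^2(\dO)$. Restriction to the boundary is not shown in the notation.

For a parameter $h>0$, to be thought of as an inverse frequency, put
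\[
P=1-h^2\Db ,
\]
where $\Db\ge0$ is the Laplacian of the boundary. Let $\phi_k$ be a real orthonormal eigenbasis of $\Db$, so that $P\phi_k=p_k\phi_k$ with $p_k\le 1$.

\subsection{Heuristic discussion}

Suppose that $(h^2\Delta-1)u=0$, and let $r$ be the distance to $\dO$. If the metric were a product near the boundary, the coefficient $v_k(r)$ of $\phi_k$ in $u$ would solve $h^2v_k''+p_kv_k=0$. Curvature adds an error of size $r$ which couples the modes. In a layer of thickness $h^{2/3}$, this error is no larger than the natural size of $h^2\partial_r^2$, which is $h^{2/3}$.

When $p_k\le h^{2/3}$, the value $v_k(0)$ can be read off from that layer, so the error can be put on the right hand side and estimated crudely. When $p_k>h^{2/3}$ the mode oscillates and this would lose too much. These modes, however, need no separate analysis. The Rellich identity bounds the signed sum $\sum_kp_kv_k(0)^2$, and a bound on its negative terms then gives a bound on its positive terms.

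\subsection{Main results}

The spectral weight of \cite{BHT} is
\[
G_h(\sigma)=\sqrt\sigma\,\chi_1(\sigma h^{-2/3})+h^{1/3}\chi_2(\sigma h^{-2/3}),
\]
where $\chi_1,\chi_2:\RR\to[0,1]$ are smooth, $\chi_1^2+\chi_2^2=1$, and $\chi_1$ equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Since $1\le\chi_1+\chi_2\le\sqrt2$, we have
\begin{equation}\label{G}
\tfrac12\max(\sigma,h^{2/3})\le G_h(\sigma)^2\le 2\max(\sigma,h^{2/3}).
\end{equation}
We write $G=G_h(P)$. For each $h$ this is a bounded, invertible, self-adjoint operator on $L^2(\dO)$.

Throughout, $h_0>0$ is an arbitrary fixed number and $0<h\le h_0$. The positive constants $c,C$ depend only on $\Omega$, on $h_0$, and on the window width $K$ when there is one. The estimates in \cite{BHT} are proved for $h\le1$, and some upper bound on $h$ is necessary; see Remark~\ref{rem:low}.

The next three theorems are Theorems 1.3, 1.6 and 1.8 of \cite{BHT}, where $K=1$.

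\begin{theo}\label{thm:bounds}
Let $K>0$. Whenever $|\sqrt{E_j}-h^{-1}|\le K$, we have
\[
c\le\|G_h(1-h^2\Db)u_j\|_\partial\le C .
\]
\end{theo}

\begin{theo}[Quasi-orthogonality]\label{thm:qo}
Let $K>0$. The operator
\begin{equation}\label{qo}
\sum_{|\sqrt{E_j}-h^{-1}|\le K}\ang{\,\cdot\,,Gu_j}_\partial\;Gu_j
\end{equation}
on $L^2(\dO)$ has norm at most $C$.
\end{theo}

By a \emph{Helmholtz function} of energy $E=h^{-2}$ we mean a nonzero solution $u\in H^1(\Omega)$ of $(\Delta-E)u=0$ whose weak normal derivative lies in $L^2(\dO)$. Nonzero solutions in $C^\infty(\overline\Omega)$ are examples. The \emph{tension} of $u$ is
\[
\tth[u]=\|G^{-1}d_nu\|_\partial\,/\,\|u\| .
\]

\begin{theo}[Inclusion bound]\label{thm:incl}
Let $u$ be a Helmholtz function of energy $E=h^{-2}$, and let $\umin$ be one of least tension. Then
\begin{equation}\label{incl}
c\,\tth[\umin]\le d(E,\spec^N)\le C\,\tth[u].
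\end{equation}
Let $E_J$ be an eigenvalue nearest to $E$, let $E_*$ be nearest to $E$ among the eigenvalues different from $E_J$, and let $\Pi_J$ be the orthogonal projection onto the $E_J$-eigenspace. Then
\begin{equation}\label{incl2}
\frac{\|u-\Pi_Ju\|}{\|u\|}\le C\,\frac{\tth[u]}{|E-E_*|}.
\end{equation}
\end{theo}

We deduce all three from the following pair of inequalities.

\begin{theo}\label{thm:main}
Let $u\in\dom\Delta^N$ and $w=(h^2\Delta-1)u$. Then
\begin{align}
\|Gu\|_\partial&\le C\big(\|u\|+h^{-1}\|w\|\big),\label{upper}\\
\|u\|&\le C\big(\|Gu\|_\partial+h^{-1}\|w\|\big).\label{lower}
\end{align}
\end{theo}

\begin{remark}
The corresponding statements in \cite[Propositions 4.1 and 6.1]{BHT} also involve $\|\nabla w\|$. The absence of that term is what makes the inclusion bound a direct consequence of \eqref{upper}.
\end{remark}

\subsection{Analytic techniques}\label{sec:tools}

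Apart from integration by parts and eigenfunction expansions, we use the trace theorem, the compactness of $H^1(\Omega)\subset L^2(\Omega)$, and two textbook facts about the Neumann problem \cite[Chapter 5, \S7]{Taylor}.
\begin{itemize}
\item The $u_j$ are smooth on $\overline\Omega$, and $\|u\|_{H^2(\Omega)}\le C(\|\Delta u\|+\|u\|)$ on $\dom\Delta^N$.
\item If $E\notin\spec^N$ and $f\in L^2(\dO)$, then $(\Delta-E)u=0$, $d_nu=f$ has a unique solution $u\in H^1(\Omega)$. It depends continuously on $f$, and is smooth on $\overline\Omega$ if $f$ is smooth.
\end{itemize}

For comparison, the proof in \cite{BHT} works with the family of Laplacians on the hypersurfaces parallel to $\dO$. It uses a nonlinear differential inequality for the $h^{-1/3}$ trace bound, a spectrally truncated energy differentiated by means of the Helffer--Sj\"ostrand formula, and a second differential inequality for the exterior mass. We use only the fixed basis $\phi_k$, and Proposition~\ref{prop:ext} together with the Rellich identity replaces these three steps. The commutator expansions in their lower bound are replaced by Lemma~\ref{lem:form}, and the dyadic decomposition in their inclusion bound is not needed.

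\subsection{Related eigenfunction literature}

The multiplier identity goes back to Rellich \cite{Rellich}. It was used for two-sided bounds on Dirichlet eigenfunctions by Hassell and Tao \cite{HT}. Barnett and Hassell \cite{BH} used it for quasi-orthogonality and inclusion in the Dirichlet case. Our deductions of Theorems~\ref{thm:qo} and~\ref{thm:incl} follow the duality arguments of \cite{BH,BHT}.

For Neumann eigenfunctions, the bound $\|u_j\|_\partial\le CE_j^{1/6}$ and the upper bound in Theorem~\ref{thm:bounds} follow from Tataru's microlocal trace estimates for the wave equation \cite{Tataru}. As explained in \cite[\S1.4]{BHT}, Tataru also sketched a lower bound in a larger boundary norm. We do not use these results.

The reduction of the upper bound, by the Rellich identity, to an estimate on the modes with $p_k<0$ appears in the announcement \cite{BH2}. There the latter estimate is approached through Tataru's bound, layer potentials and oscillatory integrals. Christianson, Hassell and Toth \cite{CHT} use a similar reduction, with a second microlocal calculus, on interior hypersurfaces; see Galkowski \cite{Galkowski} for spectral weights in that setting. The plan of combining the dilation multiplier with exterior mass decay to get the lower bound is taken from \cite{BHT}.

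The length $h^{2/3}$ is the classical Airy scale of whispering gallery modes. Inequalities shaped like \eqref{lower} are familiar in control theory \cite{BZ,Miller}, and Lemma~\ref{lem:form} is an instance of the Heinz inequality \cite{Heinz}. The contribution of the present paper is the direct proof of Proposition~\ref{prop:ext}, and the observation that so little else is then required.

\subsection{Plan of this paper}

Section~\ref{sec:ext} treats the modes with $p_k\le h^{2/3}$. Section~\ref{sec:upper} proves the upper bounds and quasi-orthogonality, Section~\ref{sec:lower} the lower bounds, and Section~\ref{sec:incl} the inclusion bound.

\section{Exterior mass estimate}\label{sec:ext}

For fixed $h$, both sides of \eqref{upper} and \eqref{lower} are continuous on $H^2(\Omega)$, and the operators involved are real. It therefore suffices to prove these inequalities when $u$ is a finite real combination of the $u_j$. In Sections~\ref{sec:ext}--\ref{sec:lower} we accordingly take $u$ real and smooth on $\overline\Omega$, with $d_nu=0$. Put
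\[
w=(h^2\Delta-1)u,\qquad N=\|u\|+h^{-1}\|w\| .
\]
Green's formula gives
\begin{equation}\label{grad}
h^2\|\nabla u\|^2=\|u\|^2+\ang{w,u}.
\end{equation}
Together with the $H^2$ estimate of Section~\ref{sec:tools}, this yields
\begin{equation}\label{H2}
\|u\|+h\|\nabla u\|+h^2\|u\|_{H^2(\Omega)}\le CN .
\end{equation}
We also set
\[
\hat u_k=\ang{u,\phi_k}_\partial,\qquad \alpha_k=\max(|p_k|,h^{2/3}),
\]
and let $A$ be the operator on $\dO$ with $A\phi_k=\alpha_k\phi_k$.

\begin{prop}\label{prop:ext}
We have
\begin{equation}\label{ext}
h^{-1/3}\sum_{p_k\le h^{2/3}}\alpha_k^{3/2}\,\hat u_k^2\le CN^2 .
\end{equation}
\end{prop}

\begin{proof}
Take Fermi coordinates $(r,y)\in[0,\delta]\times\dO$ on a collar of the boundary. In these coordinates $\Delta=-\partial_r^2+b\,\partial_r+\Delta_r$, where $b$ is smooth and $\Delta_r$ is the Laplacian of the hypersurface at distance $r$. The coefficients of $\Delta_r$ are smooth in $r$ and $\Delta_0=\Db$. Hence
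\[
\Delta=-\partial_r^2+\Db+rQ_2+Q_1,
\]
where $Q_i$ is a differential operator of order $i$ with smooth coefficients independent of $h$.

Choose a smooth $\eta(r)$, supported in $[0,\delta)$ and equal to $1$ near $0$, and regard $v=\eta u$ as a function on $[0,\infty)\times\dO$. Then
\[
h^2v_{rr}+Pv=r\,\big(h^2Q_2v\big)+h\,\big(hQ_1v-h[\Delta,\eta]u-h^{-1}\eta w\big).
\]
By \eqref{H2}, each of the two expressions in parentheses has norm at most $CN$ in $L^2(dr\,dy)$, where $dy$ is surface measure on $\dO$. Since $h\le Ch^{2/3}$, we can write
\[
h^2v_{rr}+Pv=(h^{2/3}+r)f,\qquad \|v\|_{L^2(dr\,dy)}+\|f\|_{L^2(dr\,dy)}\le CN .
\]

Now expand in the $\phi_k$ and substitute $r=h^{2/3}s$. That is, put
\[
V_k(s)=h^{1/3}\ang{v(h^{2/3}s,\cdot),\phi_k}_\partial,\qquad
g_k(s)=h^{1/3}\ang{f(h^{2/3}s,\cdot),\phi_k}_\partial,
\]
and $q_k=h^{-2/3}p_k$. These functions are smooth and compactly supported on $[0,\infty)$, and
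\begin{equation}\label{ode}
V_k''+q_kV_k=(1+s)g_k,\qquad V_k'(0)=0,\qquad V_k(0)=h^{1/3}\hat u_k .
\end{equation}
Writing $\|\cdot\|_2$ for the norm of $L^2(0,\infty)$, Parseval's identity gives
\begin{equation}\label{pars}
\sum_k\big(\|V_k\|_2^2+\|g_k\|_2^2\big)\le CN^2 .
\end{equation}

Fix $k$ with $q_k\le1$, and let $m=\max(|q_k|,1)^{1/2}$. Then $m\ge1$ and $0\le m^2+q_k\le2$. Integrating by parts twice and using \eqref{ode}, we get
\begin{align*}
mV_k(0)&=\int_0^\infty(m^2V_k-V_k'')\,e^{-ms}\,ds\\
&=\int_0^\infty\big((m^2+q_k)V_k-(1+s)g_k\big)\,e^{-ms}\,ds .
\end{align*}
Since $\int_0^\infty(1+s)^2e^{-2ms}\,ds\le 5/(4m)$, the Cauchy--Schwarz inequality shows that
\[
m^3V_k(0)^2\le\tfrac54\big(2\|V_k\|_2+\|g_k\|_2\big)^2 .
\]
As $m^2=h^{-2/3}\alpha_k$, the left hand side equals $h^{-1/3}\alpha_k^{3/2}\hat u_k^2$. Summing over $k$ and applying \eqref{pars} proves \eqref{ext}.
\end{proof}

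\section{Upper bound}\label{sec:upper}

Let $\nu$ be the outward unit normal and $\nabla_t$ the gradient on $\dO$. For real $a,f\in C^\infty(\dO)$ define
\[
B_a(f)=\int_\dO a\,\big(f^2-h^2|\nabla_tf|^2\big).
\]
Given a smooth vector field $X$ on $\overline\Omega$, apply the divergence theorem to
\[
(u^2-h^2|\nabla u|^2)X+2h^2(X\cdot\nabla u)\nabla u .
\]
Because $\nabla u$ is tangent to $\dO$, the result is the Rellich identity
\begin{multline}\label{rellich}
B_{X\cdot\nu}(u)=\int_\Omega\Big((\Div X)(u^2-h^2|\nabla u|^2)\\
+2h^2\sum_{i,l}\partial_iX_l\,\partial_iu\,\partial_lu-2w\,X\cdot\nabla u\Big).
\end{multline}

\begin{prop}\label{prop:upper}
We have $\ang{Au,u}_\partial\le CN^2$. In particular, \eqref{upper} holds.
\end{prop}

\begin{proof}
Take $X$ equal to $\nu$ on $\dO$. By \eqref{rellich} and \eqref{H2},
\[
\sum_kp_k\hat u_k^2=B_1(u)\le CN^2 .
\]
Since $\alpha_k\ge h^{2/3}$, Proposition~\ref{prop:ext} gives
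\begin{equation}\label{S}
S:=\sum_{p_k\le h^{2/3}}\alpha_k\hat u_k^2\le CN^2 .
\end{equation}
Now $\alpha_k-p_k$ vanishes when $p_k>h^{2/3}$, and is always at most $2\alpha_k$. Therefore
\[
\ang{Au,u}_\partial=\sum_k\alpha_k\hat u_k^2\le\sum_kp_k\hat u_k^2+2S\le CN^2 .
\]
Finally, $\|Gu\|_\partial^2\le2\ang{Au,u}_\partial$ by \eqref{G}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qo} and of the upper bound in Theorem~\ref{thm:bounds}]
Let $\Pi$ be the orthogonal projection onto the span of the $u_j$ with $|\sqrt{E_j}-h^{-1}|\le K$. For these $j$,
\begin{equation}\label{window}
h^{-1}|h^2E_j-1|\le K(2+Kh_0).
\end{equation}
So by \eqref{upper}, the map $R:L^2(\Omega)\to L^2(\dO)$, $Rv=G(\Pi v)$, has norm at most $C$. In particular $\|Gu_j\|_\partial\le C$. The operator \eqref{qo} is $RR^*$, so it is bounded as well.
\end{proof}

\begin{remark}
Since $A\ge h^{2/3}$, Proposition~\ref{prop:upper} contains Tataru's bound $\|u\|_\partial\le Ch^{-1/3}N$.
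\end{remark}

\section{Lower bound}\label{sec:lower}

We now use the multiplier $X=x$, for which the coefficient $x\cdot\nu$ is in general not constant. The following lemma deals with this; it is proved at the end of the section.

\begin{lem}\label{lem:form}
For real $a\in C^\infty(\dO)$ there is a constant $C_a$, independent of $h\le h_0$, such that $|B_a(f)|\le C_a\ang{Af,f}_\partial$ for all real $f\in C^\infty(\dO)$.
\end{lem}

\begin{prop}\label{prop:lower}
We have $N\le C(\|Gu\|_\partial+h^{-1}\|w\|)$. In particular, \eqref{lower} holds.
\end{prop}

\begin{proof}
With $X=x$, the identities \eqref{rellich} and \eqref{grad} give
\[
B_{x\cdot\nu}(u)=2\|u\|^2-\ang{w,(n-2)u+2x\cdot\nabla u}.
\]
We have $N^2\le2\|u\|^2+2h^{-1}\|w\|N$, so Lemma~\ref{lem:form} and \eqref{H2} imply
\begin{equation}\label{N2}
N^2\le C\ang{Au,u}_\partial+Ch^{-1}\|w\|\,N .
\end{equation}

Split $\ang{Au,u}_\partial$ into the sum $S$ of \eqref{S} and the remaining terms. By H\"older's inequality, \eqref{G} and Proposition~\ref{prop:ext},
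\[
S\le\Big(h^{2/3}\sum_k\hat u_k^2\Big)^{1/3}\Big(h^{-1/3}\sum_{p_k\le h^{2/3}}\alpha_k^{3/2}\hat u_k^2\Big)^{2/3}
\le C\|Gu\|_\partial^{2/3}N^{4/3}.
\]
By \eqref{G} and \eqref{upper}, the remaining terms satisfy
\[
\sum_{p_k>h^{2/3}}p_k\hat u_k^2\le2\|Gu\|_\partial^2\le C\|Gu\|_\partial^{2/3}N^{4/3}.
\]
Thus \eqref{N2} becomes
\[
N^2\le C\|Gu\|_\partial^{2/3}N^{4/3}+Ch^{-1}\|w\|\,N .
\]
One of the two terms on the right is at least $N^2/2$, and in either case the claim follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:bounds}]
If $E_j=0$, then $u_j$ is constant and $Gu_j=G_h(1)u_j$, where $G_h(1)^2\ge\frac12$. This gives the bound.

Otherwise put $h_j=E_j^{-1/2}$. After enlarging $h_0$ once, in terms of the first nonzero eigenvalue, we may assume $h_j\le h_0$. Then \eqref{lower}, with parameter $h_j$ and $w=0$, gives
\[
\|G_{h_j}(1-h_j^2\Db)u_j\|_\partial\ge c .
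\]
It remains to compare the two weights. From $|h_j^{-1}-h^{-1}|\le K$ we get $h_j\le Ch$ and $|1-h_j^2/h^2|\le Ch\le Ch^{2/3}$. Hence, for $\lambda\ge0$,
\[
1-h_j^2\lambda=\frac{h_j^2}{h^2}(1-h^2\lambda)+\Big(1-\frac{h_j^2}{h^2}\Big)\le C\max(1-h^2\lambda,h^{2/3}).
\]
By \eqref{G}, it follows that $G_{h_j}(1-h_j^2\lambda)\le CG_h(1-h^2\lambda)$, so $\|Gu_j\|_\partial\ge c$.
\end{proof}

\begin{remark}
The lower bound $\|Gu\|_\partial\ge c\|u\|$ also holds for spectral clusters in a sufficiently narrow window. Indeed, for small $K$, \eqref{window} allows the last term of \eqref{lower} to be absorbed on the left.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
We have $B_a(f)=\ang{Tf,f}_\partial$ for the symmetric operator
\[
Tf=af+h^2\Div_{\dO}(a\nabla_tf)=aPf+h^2\nabla_ta\cdot\nabla_tf .
\]
Clearly $\|Pf\|_\partial\le\|Af\|_\partial$. Since $\alpha_k\ge h^{2/3}$, we also have $h^2(1-p_k)\le h^2+h^2\alpha_k\le C\alpha_k^2$, and so
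\[
\|h^2\nabla_tf\|_\partial^2=h^2\ang{(1-P)f,f}_\partial\le C\|Af\|_\partial^2 .
\]
Consequently $\|Tf\|_\partial\le C_a\|Af\|_\partial$.

Let $\mathcal V$ be the real span of finitely many $\phi_k$. Choose a nonzero $f\in\mathcal V$ at which the quotient $\ang{Tf,f}_\partial/\ang{Af,f}_\partial$ has the largest absolute value, and let $\tau$ be the value of the quotient there. As $f$ is a critical point,
\[
\ang{Tf,\psi}_\partial=\tau\ang{Af,\psi}_\partial\qquad\text{for all }\psi\in\mathcal V .
\]
Taking $\psi=Af\in\mathcal V$ gives $|\tau|\le\|Tf\|_\partial/\|Af\|_\partial\le C_a$. This proves the lemma for finite combinations of the $\phi_k$. These are dense in $H^1(\dO)$, on which both quadratic forms are continuous.
\end{proof}

\section{Inclusion bound}\label{sec:incl}

In this section $E=h^{-2}$, $u$ denotes a Helmholtz function of energy $E$, and $d=d(E,\spec^N)$. For $v\in\dom\Delta^N$, Green's formula reads
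\begin{equation}\label{green}
\ang{u,(\Delta-E)v}=-\ang{d_nu,v}_\partial=-\ang{G^{-1}d_nu,Gv}_\partial .
\end{equation}

We also need a rough bound on spectral gaps:
\begin{equation}\label{gap}
d\le|E-E_*|\le Ch^{-1}.
\end{equation}
To see this, fix a nonzero $\chi\in C_c^\infty(\Omega)$. For $\kappa\ge1$, the function $\psi=\chi e^{i\kappa x_1}$ lies in $\dom\Delta^N$ and satisfies $\|(\Delta-\kappa^2)\psi\|\le K_0\kappa\|\psi\|$, with $K_0$ independent of $\kappa$. So some eigenvalue has $|E_j-\kappa^2|\le K_0\kappa$, and hence $|\sqrt{E_j}-\kappa|\le K_0$. The choices $\kappa=h^{-1}+1$ and $\kappa=h^{-1}+2K_0+2$ produce two distinct eigenvalues within $Ch^{-1}$ of $E$, which proves \eqref{gap}.

\begin{proof}[Proof of \eqref{incl2} and of the upper bound in \eqref{incl}]
Let $0<\rho\le|E-E_*|$, and put
\[
u_\rho=\sum_{|E_j-E|\ge\rho}\ang{u,u_j}u_j,\qquad
v=\sum_{|E_j-E|\ge\rho}\frac{\ang{u,u_j}}{E_j-E}\,u_j .
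\]
Then $v\in\dom\Delta^N$, $(\Delta-E)v=u_\rho$ and $\|v\|\le\rho^{-1}\|u_\rho\|$. By \eqref{upper} and \eqref{gap},
\[
\|Gv\|_\partial\le C(\rho^{-1}+h)\|u_\rho\|\le C\rho^{-1}\|u_\rho\| .
\]
The left hand side of \eqref{green} is $\|u_\rho\|^2$, so
\[
\|u_\rho\|\le C\rho^{-1}\,\tth[u]\,\|u\| .
\]
For $\rho=|E-E_*|$ we have $\|u-\Pi_Ju\|\le\|u_\rho\|$, which gives \eqref{incl2}. If $d>0$, the choice $\rho=d$ makes $u_\rho=u$ and gives $d\le C\tth[u]$. If $d=0$, that inequality is trivial.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{incl}]
If $d=0$, then $u_J$ is a Helmholtz function of tension zero. Suppose that $d>0$. The map sending $f$ to the solution of $(\Delta-E)u=0$, $d_nu=Gf$ is compact from $L^2(\dO)$ to $L^2(\Omega)$, so it attains its norm. Hence $\umin$ exists, and it suffices to exhibit one Helmholtz function with tension at most $Cd$.

Let $u$ be the solution with $d_nu=G^2u_J$. It is smooth on $\overline\Omega$, because $G^2-h^{2/3}$ takes values in the span of finitely many $\phi_k$. Putting $v=u_J$ in \eqref{green} gives $\|Gu_J\|_\partial^2\le d\,\|u\|$, and therefore
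\begin{equation}\label{last}
\tth[u]=\frac{\|Gu_J\|_\partial}{\|u\|}\le\frac{d}{\|Gu_J\|_\partial}.
\end{equation}
By \eqref{gap}, $|\sqrt{E_J}-h^{-1}|\le hd\le C$. So Theorem~\ref{thm:bounds} applies and gives $\|Gu_J\|_\partial\ge c$, which completes the proof.
\end{proof}

\begin{remark}\label{rem:low}
The restriction $h\le h_0$ cannot be dropped. If $u_J$ is the constant eigenfunction and $h\ge1$, then $\|Gu_J\|_\partial=h^{1/3}\|u_J\|_\partial$. So the upper bound in Theorem~\ref{thm:bounds} fails as $h\to\infty$ and, by \eqref{last}, the upper bound in \eqref{incl} fails as $E\to0$.
\end{remark}

\end{document}
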